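\documentclass[12pt]{amsart}

\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{subsection}{section}

\begin{document}

\title[Magnetic perturbation and nodal count in any dimension]
{Magnetic stability of eigenvalues and the nodal count on manifolds
and on non-generic quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
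We extend the magnetic nodal theorem from quantum graphs to compact
manifolds and bounded domains, with no assumption on the nodal set.
If the $n$-th eigenvalue is simple and its eigenfunction has $\nu$ nodal
domains, then the Hessian of the eigenvalue has positive index $n-\nu$
on the magnetic potentials that are gauge trivial in every nodal domain.
On quantum graphs we obtain the Morse index and the nullity of every
critical point of a simple eigenvalue, even if the eigenfunction
vanishes on vertices or edges. The index formulas extend to multiple
eigenvalues. We also disprove the conjecture that the Morse index is
asymptotically Gaussian on all large graphs.
\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger operator on a metric graph is known as a quantum graph.
Such operators are a standard testing ground for questions about
eigenfunctions on domains and manifolds. The background we need can be
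found in the monograph \cite{BK}.

One such question is how the zeros of an eigenfunction reflect its
position $n$ in the spectrum. By Courant's theorem, the number $\nu$ of
nodal domains on a manifold is at most $n$. The \emph{nodal deficiency}
$n-\nu$ has been identified with the Morse index of an energy functional
on partitions \cite{BBRS,BKS} and with that of a Dirichlet-to-Neumann
map \cite{CJM,BCM,BCHS,BPS}. Both descriptions are available on graphs
and in higher dimension.

A third description uses magnetic fields. It was found on discrete
graphs by Berkolaiko \cite{Ber} and reproved by Colin de Verdi\`ere
\cite{CdV}. Berkolaiko and Weyand \cite{BW} established it on quantum
graphs: if $\lambda_n$ is simple and its eigenfunction has $\phi$ zeros,
none at a vertex, then zero flux is a non-degenerate critical point of
$\lambda_n$ of Morse index $\phi-(n-1)$. Fluxes equal to $0$ or $\pi$
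were treated in \cite{BBW}. On discrete graphs, the smooth critical
points of a generic operator are classified in \cite{AG,ABG}, and
multiple eigenvalues with a nowhere vanishing eigenvector are covered by
\cite{BBG}. For a real eigenvector with a zero entry, a lower bound on
the nullity appears in \cite[Appendix C]{CdV}. All these results concern
graphs. Band, Prokhorova and Sofer \cite{BPS} single out the lack of a
magnetic index theorem on manifolds as a significant gap in the theory.

This paper has three aims. The first is to prove such a theorem, in
every dimension and for arbitrary nodal sets. The second is to remove
the genericity assumptions from the theorem of \cite{BW}. Both follow
from a single index formula. The third aim, pursued in
section~\ref{sec:stat} by a separate argument, is to show that the Morse
index need not obey the Gaussian limit law conjectured in \cite{ABB2}.

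Several ingredients are borrowed. Dividing by the eigenfunction and
splitting the space of potentials accordingly is the method of
\cite{CdV}. Our intermediate form, $t|_S$ in section~\ref{sec:proof},
is a weak version of the two-sided Dirichlet-to-Neumann form, whose
Morse index was computed for sufficiently regular partitions in
\cite{CJM,BCHS}. The principle that a rich enough family of perturbations
detects a spectral shift is due to Berkolaiko and Kuchment \cite{BK2}.
The main new step is Lemma~\ref{lem:wronskian}, which shows that magnetic
fields carried by the nodal set are always rich enough.

\section{Main results}
\label{sec:main}

The underlying space $X$ is of one of two types.
\begin{itemize}
\item[(G)] A compact connected metric graph with first Betti number
$\beta$. Dirichlet conditions are allowed at leaves, and such leaves are
removed from $X$.
\item[(M)] A connected, relatively compact open subset of a smooth
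Riemannian manifold, with Dirichlet conditions on its boundary (which
may be empty or irregular); or a compact connected Riemannian manifold
with smooth boundary and Neumann conditions. The dimension is at least
two.
\end{itemize}
Let $V$ be the closure in $H^1(X,\C)$ of the compactly supported
Lipschitz functions, and fix $q\in L^\infty(X,\R)$. A \emph{magnetic
potential} is a bounded measurable real one-form. We write $\cA$ for the
space of potentials and $\cC$ for the subspace of smooth ones supported
away from the vertices and the boundary. The operator $H^A$ is defined
by the form
\[
  h^A[f]=\int_X\left(|df-iAf|^2+q|f|^2\right)+\sum_x\chi_x|f(x)|^2,
  \qquad f\in V .
\]
The sum is present only in case (G). It runs over the vertices and
produces $\delta$-type conditions with coefficients $\chi_x\in\R$.

The eigenvalues of $H^A$ are $\lambda_1(A)\le\lambda_2(A)\le\cdots$.
A simple eigenvalue is analytic in $A$ \cite{Kato}, and by its
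\emph{Hessian} we mean the quadratic term of its Taylor series. For
smooth $A\in\cA$, standard elliptic estimates show that the
eigenfunctions are bounded and locally Lipschitz, and $C^1$ in case (M).
For a quadratic form, $\ind_+$ and $\ind_-$ denote the supremum of the
dimensions of subspaces on which it is positive and negative definite,
respectively. The Morse index is $\ind_-$.

Let $\psi$ be an eigenfunction with $L^2$ norm $\|\psi\|=1$. Denote its
zero set by $Z$ and put $U=X\setminus Z$. The components
$\Omega_1,\ldots,\Omega_\nu$ of $U$ are the nodal domains, and
$\psi_j=1_{\Omega_j}\psi$. We single out two classes of potentials:
\begin{align*}
  \cF&=\{A\in\cA: dA=0\text{ on }U\},\\
  \cF_0&=\{A\in\cA: A=d\theta\text{ on }U
     \text{ for a locally Lipschitz }\theta:U\to\R\}.
\end{align*}
The magnetic field of $A\in\cF$ is supported on the nodal set. On a graph
this is no restriction, and $\cF=\cA$. A potential in $\cF_0$ can be
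gauged away in each nodal domain, leaving only a jump of phase across
$Z$. The number
\[
  b=\dim\cF/\cF_0
\]
counts the independent fluxes through the cycles of the nodal domains.
It is at most the first Betti number of $U$, with equality on graphs.
Finally, let
\[
  \Lambda(A)=\sum_{j=1}^\nu\|\psi_j\|^2\,\lambda_1(\Omega_j,A),
\]
where $\lambda_1(\Omega_j,A)$ is the lowest eigenvalue of $h^A$ on the
closure of the Lipschitz functions with compact support in $\Omega_j$.

\begin{theorem}
\label{thm:main}
Let $\lambda_n(0)$ be a simple eigenvalue whose eigenfunction $\psi$ has
$\nu$ nodal domains. In case (G), assume that $\psi$ does not vanish on
a whole edge. Then $A=0$ is a critical point of $\lambda_n$ and of
$\Lambda$, and the following hold.
\begin{enumerate}
\item The Hessian $Q$ of $\lambda_n$ satisfies
\[
  \ind_+\left(Q|_{\cF_0}\right)=n-\nu,\qquad
  \ind_+\left(Q|_{\cF}\right)=n-\nu+b .
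\]
\item The Morse index of $\Lambda-\lambda_n$ is $n-\nu$, both on $\cA$
and on $\cC$.
\item In case (M), if $n>1$, both indices of $Q|_{\cC}$ are infinite.
\end{enumerate}
\end{theorem}

Part 3 explains the form of the other two. In higher dimension the
unrestricted Hessian has no finite index, so we either restrict the
field or compare $\lambda_n$ with the nodal domains.

On a graph, $\lambda_n(A)$ depends only on the fluxes
$\boldsymbol\alpha=(\alpha_1,\ldots,\alpha_\beta)$ of $A$ through a basis
of cycles, and we can find the whole signature of the Hessian. For
$z\in Z$, let $d_z$ be the number of directions at $z$ along which $\psi$
is not identically zero. Let $\partial Z=\{z\in Z:d_z>0\}$ and
$\phi=|\partial Z|$. Thus a zero at a vertex is counted once, whatever
its degree. On the subgraph formed by the edges where $\psi\equiv0$,
consider $H^0$ with Dirichlet conditions on $\partial Z$. Let $n_Z$ and
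$m_Z$ be the numbers of its eigenvalues below and equal to
$\lambda_n(0)$. Let $e(Z)$ be the number of components of $Z$ minus its
first Betti number.

\begin{theorem}
\label{thm:graph}
Let $\lambda_n(0)$ be any simple eigenvalue of a quantum graph. Then
$\boldsymbol\alpha=0$ is a critical point of
$\lambda_n(\boldsymbol\alpha)$ with
\[
  \text{Morse index}=\phi+n_Z-(n-1),\qquad
  \text{nullity}=\sum_{z\in\partial Z}(d_z-1)-e(Z)+m_Z .
\]
In particular, if the zeros are isolated, the Morse index is
$\phi-(n-1)$ and the nullity is $\sum_{z\in Z}(d_z-2)$.
\end{theorem}

If no zero lies at a vertex, every $d_z$ equals $2$ and we recover the
theorem of \cite{BW}. Critical points at non-zero flux and multiple
eigenvalues are covered by Corollaries~\ref{cor:flux}
and~\ref{cor:mult}.

For the proofs we cut $X$ along the nodal set. The Hessian then splits
into a non-negative part, which comes from the nodal domains, and a part
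which comes from the cut. We compute the indices of the latter in the
form domain $V$.

\section{Cutting along the nodal set}
\label{sec:cut}

We work at a general smooth potential $A_0\in\cA$ and put $D=d-iA_0$.
Let $\lambda$ be an eigenvalue of $H^{A_0}$ of multiplicity $m$,
occupying the positions $n,\ldots,n+m-1$. Let $\psi$ be a normalized
eigenfunction that carries no current:
\begin{equation}
  \label{eq:current}
  \im(\bar\psi\,D\psi)=0 .
\end{equation}
This holds if $A_0=0$ and $\psi$ is real. For $m=1$ it means exactly that
$A_0$ is a critical point of $\lambda_n$, see section~\ref{sec:second}.
The notation of section~\ref{sec:main} now refers to this $\psi$.

From here on $V$ is regarded as a \emph{real} Hilbert space, and all
dimensions are real. The form
\[
  t(u,v)=\re\left(h^{A_0}(u,v)-\lambda\langle u,v\rangle_{L^2}\right),
  \qquad t[u]=t(u,u),
\]
is the sum of a coercive form and a compact one. Its kernel is the
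eigenspace $\cE$, so $\dim\cE=2m$, and $\ind_-t=2(n-1)$. Define
\[
  W(u)=\im(\bar\psi\,Du+\bar u\,D\psi),\qquad
  \ell_A(u)=\int_X A\cdot W(u).
\]
When $A_0=0$ and $\psi,g$ are real, $W(ig)=\psi\,dg-g\,d\psi$ is the
Wronskian.

Call $A$ \emph{admissible} if $\ell_A$ vanishes on $\cE$. For a subspace
$\cB\subset\cA$, we write $\cB'$ for its admissible part. The codimension
of $\cA'$ in $\cA$ is
\[
  r=\dim W(\cE).
\]
If $m=1$, then $r=0$ by \eqref{eq:current}, and every potential is
admissible. For $A\in\cA'$, the Fredholm alternative gives a unique
$u_A\perp\cE$ with $t(u_A,\cdot)=\ell_A$.

The cut is described by two closed subspaces of $V$. The first is
\[
  R=\{u\in V:\bar\psi u\text{ is real}\}.
\]
The second, $I$, is the closure of the functions $i\theta\psi$, where
$\theta$ is real, Lipschitz and compactly supported in $U$. Their sum
$Y=I+R$ consists of the functions whose component along $i\psi$
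satisfies the Dirichlet condition on the nodal set. We put
\[
  n_R=\ind_-(t|_R),\qquad m_R=\dim\ker(t|_R),\qquad
  \Phi=\codim Y\le\infty .
\]
The number $\Phi$ plays the role of the number of zeros. Lastly, let
\begin{equation}
  \label{eq:Q}
  Q(A)=\|A\psi\|^2-t[u_A],\qquad
  Q_U(A)=\|A\psi\|^2+\inf_{v\in I}\bigl(t[v]-2\ell_A(v)\bigr).
\end{equation}
In section~\ref{sec:second} these forms will be identified with the
Hessians of the eigenvalue and of $\Lambda$.

\begin{theorem}
\label{thm:cut}
Assume \eqref{eq:current} and let $\delta=2(n+m-1)-n_R-m_R-\nu-r$. Then
\begin{enumerate}
\item the form $Q_U-Q$ has Morse index $\delta$ on $\cA'$ and on $\cC'$;
\item the form $Q$ has positive index $\delta$ on $\cF_0'$ and
$\delta+b$ on $\cF'$;
\item the form $Q$ has Morse index $\Phi+n_R-2(n-1)-r$ on $\cA'$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:cut}}
\label{sec:proof}

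The proof rests on three lemmas, which occupy
subsections~\ref{sec:form}--\ref{sec:index}.

\subsection{The quadratic form on the nodal domains}
\label{sec:form}

On $U$ write $\psi=p\omega$ with $p=|\psi|$. Then
$\bar\psi D\psi=p\,dp+p^2\bar\omega D\omega$, and $\bar\omega D\omega$
is purely imaginary because $|\omega|=1$. So \eqref{eq:current} gives
$D\omega=0$. Any $u\in V$ can be written on $U$ as $u=(f+ig)\omega$ with
$f$ and $g$ real, and then
\begin{equation}
  \label{eq:polar}
  Du=(df+i\,dg)\,\omega,\qquad W(u)=p\,dg-g\,dp=p^2\,d(g/p).
\end{equation}
In particular, $u\mapsto g$ is bounded from $V$ to $H^1(U,\R)$. Almost
everywhere on $Z$ we have $D\psi=0$, and hence $W(u)=0$. Let $H^1_0(U)$
be the $H^1$ closure of the real Lipschitz functions with compact support
in $U$, and let $K$ be the span of the functions $i\psi_j$.

\begin{lemma}
\label{lem:form}
The number $\nu$ is finite, and the following hold.
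\begin{enumerate}
\item $Y=I\oplus R=\{u\in V:g\in H^1_0(U)\}$, so $Y$ is closed.
\item $t(I,R)=0$, and $t|_I$ is non-negative with kernel $K$.
\item $\ker W=K\oplus R$.
\item For every $A\in\cA$ there is a unique $v_A\in I$ orthogonal to $K$
with $t(v_A,\cdot)=\ell_A$ on $I$. We have
$Q_U(A)=\|A\psi\|^2-t[v_A]\ge0$, with equality if and only if
$A\in\cF_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, $I=\{ig\omega:g\in H_0^1(U)\}$ and $R=\{u:g=0\}$.
This gives part 1.

Choose compactly supported Lipschitz functions $p_k\ge0$ converging to
$|\psi|$ in $V$. The function
$1_{\Omega_j}\min(p_k,(p-\varepsilon)_+)$ is Lipschitz and has compact
support in $\Omega_j$. Letting $k\to\infty$ and then $\varepsilon\to0$,
we find $1_{\Omega_j}p\in H^1_0(U)$. Thus $K\subset I$.

Let $\theta$ be real, Lipschitz and compactly supported in $U$. The
product rule gives
$t(i\theta\psi,u)+t(\psi,i\theta u)=\int d\theta\cdot W(u)$, and the
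second term vanishes since $\psi\in\cE$. Taking $u\in R$ shows that
$t(I,R)=0$. Taking $u=v=i\theta\psi$ gives
\begin{equation}
  \label{eq:ground}
  t[v]=\int_U|W(v)/p|^2 .
\end{equation}
This extends to all $v\in I$. Indeed, along an approximating sequence,
$W(v_k)/p$ is Cauchy in $L^2(U)$ and converges locally to $W(v)/p$.
Hence $t|_I\ge0$, and its kernel consists of those $v\in I$ for which
$g/p$ is locally constant. The kernel contains $K$ and is
finite-dimensional, so $\nu<\infty$. Parts 2 and 3 now follow from
\eqref{eq:polar}.

Since $\ell_A$ vanishes on $K$, the function $v_A$ exists and attains the
infimum in \eqref{eq:Q}. By \eqref{eq:ground},
\[
  Q_U(A)=\min_{v\in I}\int_U|pA-W(v)/p|^2\ge0 .
\]
If the minimum is zero, then $A=d(g/p)$ on $U$, so $A\in\cF_0$.
Conversely, let $A=d\theta$ on $U$, and let $\theta_k$ be $\theta$
truncated at the levels $\pm k$. Multiplication by $\theta_k$ preserves
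$I$, so $i\theta_k\psi\in I$. Therefore
$Q_U(A)\le\int_{\{|\theta|\ge k\}}p^2|A|^2\to0$.
\end{proof}

\subsection{A rigidity property of the Wronskian}

The hypothesis of the next lemma is a weak way of saying that $W(u)$ is
divergence-free in each nodal domain and has no flux through the nodal
set. The proof uses no regularity of that set.

\begin{lemma}
\label{lem:wronskian}
The map $W$ is bounded from $V$ to $L^2$. If $u\in V$ and $\ell_A(u)=0$
for all $A\in\cF_0$, then $W(u)=0$.
\end{lemma}

\begin{proof}
For real, compactly supported Lipschitz $\eta$, the identity
$t(\psi,\eta^2\psi)=0$ gives
\[
  \|\eta D\psi\|^2\le
  2\|\psi\|_\infty\|\eta D\psi\|\,\|d\eta\|+C\|\eta\|_V^2 .
\]
Hence $\|\eta D\psi\|\le C'\|\eta\|_V$. By Fatou's lemma this extends to
$\eta=|u|$ with $u\in V$. Since $\psi$ is bounded, the first claim
follows.

Let $G$ be the closure in $H^1(U,\R)$ of the functions with bounded
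differential. For any such function $\theta$ we have
$1_U\,d\theta\in\cF_0$. As $W=W(u)$ lies in $L^2$, the hypothesis implies
\begin{equation}
  \label{eq:noflux}
  \int_U d\theta\cdot W=0\qquad\text{for all }\theta\in G .
\end{equation}
Approximate $u$ in $V$ by compactly supported Lipschitz functions. By
\eqref{eq:polar}, their components $g_k$ have bounded differentials and
converge to $g$ in $H^1(U)$. Let $p_k\ge0$ be as in the previous proof.
For $\varepsilon>0$, the function $(x,y)\mapsto\arctan(x/(y+\varepsilon))$
is $C^1$ with bounded gradient on $\{y\ge0\}$. Applying it to
$(g_k,p_k)$ and passing to the limit, we get
\[
  \theta=\arctan\frac{g}{p+\varepsilon}\in G,\qquad
  d\theta=\rho_\varepsilon\,(W+\varepsilon\,dg),\qquad
  \rho_\varepsilon=\frac1{g^2+(p+\varepsilon)^2}.
\]
Now \eqref{eq:noflux} reads
$\int_U\rho_\varepsilon|W|^2=-\varepsilon\int_U\rho_\varepsilon W\cdot dg$.
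By the Cauchy--Schwarz inequality,
\[
  \int_U\rho_\varepsilon|W|^2\le
  \int_U\varepsilon^2\rho_\varepsilon|dg|^2 .
\]
Let $\varepsilon$ decrease to $0$. We have
$\varepsilon^2\rho_\varepsilon\le1$ and
$\varepsilon^2\rho_\varepsilon\to0$ on $U$, so the right side tends to
zero by dominated convergence. The left side can only grow. Thus $W=0$.
\end{proof}

\subsection{Index of a restricted form}
\label{sec:index}

The following fact is classical, compare \cite{Mad}. We include a proof
of the version we need. For a subspace $Y$, write
$Y^t=\{u:t(u,Y)=0\}$.

\begin{lemma}
\label{lem:index}
Let $t$ be a bounded symmetric form on a real Hilbert space $V$ that is
the sum of a coercive form and a compact one, and let $\cE=\ker t$. Let
$Y$ be a closed subspace, $S=Y^t$ and $Y_0=\ker(t|_Y)$. Then
\begin{gather*}
  \dim S=\codim Y+\dim(Y\cap\cE),\qquad \ker(t|_S)=Y_0+\cE,\\
  \ind_-t=\ind_-(t|_Y)+\ind_-(t|_S)+\dim Y_0-\dim(Y\cap\cE).
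\end{gather*}
\end{lemma}

\begin{proof}
Passing to $V/\cE$ replaces $Y$, $S$ and $Y_0$ by $(Y+\cE)/\cE$, $S/\cE$
and $(Y_0+\cE)/\cE$. It therefore suffices to treat $\cE=0$. Then $t$
identifies $V$ with its dual, so $\dim S=\codim Y$ and $S^t=Y$. In
particular, $\ker(t|_S)=S\cap Y=Y_0$, which is finite-dimensional.

Write $Y=Y_0\oplus Y_1$ and $S=Y_0\oplus S_1$ with closed summands. On
$Y_1$ and on $S_1$ the form has no kernel, so it is invertible there by
the Fredholm alternative. Hence there is a $t$-orthogonal decomposition
$V=Y_1\oplus S_1\oplus T$. The form is non-degenerate on $T$, and
$T\cap Y_0^t=Y^t\cap S^t=Y_0$. So $\dim T=2\dim Y_0$, and $t$ vanishes on
a subspace of $T$ of half its dimension. It follows that
$\ind_-(t|_T)=\dim Y_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cut}}

Let $S=Y^t$ with $Y=I\oplus R$. By Lemma~\ref{lem:form}, $t|_Y$ has Morse
index $n_R$ and kernel $Y_0=K\oplus\ker(t|_R)$ of dimension $\nu+m_R$.
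Since $Y\cap\cE\subset Y_0\subset\ker W\subset Y$, we have
$Y\cap\cE=\cE\cap\ker W$, which has dimension $2m-r$. By
Lemma~\ref{lem:index}, $S$ has dimension $\Phi+2m-r$, and $t|_S$ has
nullity $\nu+m_R+r$ and Morse index $\delta$. Subtracting, we obtain
\begin{equation}
  \label{eq:S}
  \ind_-(t|_S)=\delta,\qquad \ind_+(t|_S)=\Phi+n_R-2(n-1)-r .
\end{equation}

For $A\in\cA'$ put $w_A=u_A-v_A$. By construction $t(w_A,I)=0$. Also
$t(u_A,R)=\ell_A(R)=0$ and $t(v_A,R)=0$. Hence $w_A\in S$ and
$t[u_A]=t[v_A]+t[w_A]$. This is the splitting announced in
section~\ref{sec:main}:
\begin{equation}
  \label{eq:split}
  Q(A)=Q_U(A)-t[w_A].
\end{equation}

\begin{proof}[Proof of Part 1]
Let $\cB$ be any of $\cA$, $\cC$, $\cF_0$. The common kernel of the
functionals $\ell_A$, $A\in\cB$, is $\ker W$. This is clear for $\cA$ and
$\cC$, and is Lemma~\ref{lem:wronskian} for $\cF_0$. These functionals
are therefore dense in the annihilator of $\ker W$ in $V^*$. A dense
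subspace meets a closed subspace of finite codimension in a dense subset
of the latter. Consequently,
\begin{equation}
  \label{eq:dense}
  \{\ell_A:A\in\cB'\}\text{ is dense in the annihilator of }\ker W+\cE .
\end{equation}

If $w\in S$, then $t(w,\cdot)$ belongs to this annihilator. Choose
$A_k\in\cB'$ with $\ell_{A_k}\to t(w,\cdot)$. Then $u_{A_k}\to w$ modulo
$\cE$, and $v_{A_k}\to0$ because $t(w,I)=0$. So the linear map
$A\mapsto w_A$ sends $\cB'$ onto a dense subspace of $S/\cE$. A definite
form on a finite-dimensional subspace stays definite under a small
perturbation of a basis. Hence \eqref{eq:split} gives
\begin{equation}
  \label{eq:transfer}
  \ind_\pm\bigl((Q_U-Q)|_{\cB'}\bigr)=\ind_\pm(t|_S),
\end{equation}
and part 1 follows from \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Part 2]
Since $Q_U$ vanishes on $\cF_0$, equation \eqref{eq:transfer} shows that
$Q$ has positive index $\delta$ on $\cF_0'$. Its positive index on $\cF'$
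is then at most $\delta+b$.

For the opposite inequality, let $L\subset\cF_0'$ be a subspace of
dimension $\delta$ on which $Q$ is positive definite. Take any
$B_1,\ldots,B_l\in\cF$ that are independent modulo $\cF_0$. The
non-negative form $Q_U$ vanishes exactly on $\cF_0$. So
$Q_U(\sum x_iB_i)$ is positive definite in $x\in\R^l$, and it does not
change when elements of $\cF_0$ are added to the $B_i$.

We use this freedom twice. The restrictions $\ell_A|_\cE$ with
$A\in\cF_0$ are dense in, and hence fill, the finite-dimensional space of
all restrictions $\ell_A|_\cE$. So we can make each $B_i$ admissible.
By \eqref{eq:dense} we can then make $\ell_{B_i}$, and with it $w_{B_i}$,
as small as we like. For $A\in L$,
\[
  Q\Bigl(A+\sum x_iB_i\Bigr)
  =Q_U\Bigl(\sum x_iB_i\Bigr)-t\Bigl[w_A+\sum x_iw_{B_i}\Bigr].
\]
This form on $L\oplus\R^l$ is arbitrarily close to the positive definite
form $Q_U(\sum x_iB_i)+Q(A)$. The positive index on $\cF'$ is therefore
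at least $\delta+l$ for every finite $l\le b$.
\end{proof}

\begin{proof}[Proof of Part 3]
We have $Q\ge Q-Q_U$ on $\cA'$, with equality on $\cF_0'$. By
\eqref{eq:transfer}, $Q-Q_U$ has Morse index $\ind_+(t|_S)$ on both
spaces. Hence so does $Q$, and \eqref{eq:S} completes the proof.
\end{proof}

\section{Critical points of $\lambda_n(A)$}

We now identify $Q$ and $Q_U$ as Hessians and evaluate the quantities in
Theorem~\ref{thm:cut}. This will prove Theorems~\ref{thm:main}
and~\ref{thm:graph}.

\subsection{The second variation}
\label{sec:second}

Let $t_s$ be the form obtained from $t$ by replacing $A_0$ with $A_0+sA$:
\begin{equation}
  \label{eq:ts}
  t_s(u,v)=t(u,v)-s\int A\cdot\im(\bar u\,Dv+\bar v\,Du)
  +s^2\re\int|A|^2\bar uv .
\end{equation}
The derivative of a simple eigenvalue in the direction $A$ is thus
$-2\int A\cdot\im(\bar\psi D\psi)$, so criticality is equivalent to
\eqref{eq:current}.

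For small $A$, let $P_A$ be the spectral projection of $H^{A_0+A}$ for
the $m$ eigenvalues near $\lambda$, and put
\[
  \lambda_\psi(A)=h^{A_0+A}[P_A\psi]\big/\|P_A\psi\|^2 .
\]
This is the mean of these eigenvalues, weighted by the squared overlaps
of their eigenfunctions with $\psi$. If $m=1$, it is $\lambda_n(A_0+A)$.

\begin{lemma}
\label{lem:second}
If \eqref{eq:current} holds and $A$ is admissible, then
\[
  \lambda_\psi(sA)=\lambda+s^2Q(A)+O(s^3),\qquad
  \Lambda(A_0+sA)=\lambda+s^2Q_U(A)+O(s^3).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ts}, the resolvent is analytic in $s$ as a map $V^*\to V$.
So $P_{sA}$ is analytic as an operator on $V$, and
$P_{sA}\psi=\psi+su+O(s^2)$ for some $u\in V$. If $v\in V$ and $P_0v=0$,
then
\[
  0=t_s\bigl(P_{sA}\psi,(1-P_{sA})v\bigr)
   =s\bigl(t(u,v)-\ell_A(v)\bigr)+O(s^2).
\]
For $v\in\cE$, both $t(u,v)$ and $\ell_A(v)$ vanish. Hence $u=u_A$ modulo
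$\cE$, and
\[
  t_s[P_{sA}\psi]=s^2\bigl(t[u]-2\ell_A(u)+\|A\psi\|^2\bigr)+O(s^3)
  =s^2Q(A)+O(s^3).
\]
This gives the first expansion.

The form domain on $\Omega_j$ is $I_j\oplus iI_j$, where
$I_j=1_{\Omega_j}I$ and $iI_j\subset R$. By Lemma~\ref{lem:form}, $t$ is
non-negative there with kernel $\C\psi_j$. So $\lambda$ is the lowest
eigenvalue of $\Omega_j$ and is simple. The same calculation applies,
with $1_{\Omega_j}v_A$ in place of $u_A$:
\[
  \|\psi_j\|^2\bigl(\lambda_1(\Omega_j,A_0+sA)-\lambda\bigr)
  =s^2\bigl(\|A\psi_j\|^2-t[1_{\Omega_j}v_A]\bigr)+O(s^3).
\]
It remains to sum over $j$.
\end{proof}

\subsection{Real eigenfunctions}

Let $A_0=0$ and let $\psi$ be real. Then $R$ is the $t$-orthogonal sum of
all real functions in $V$ and of the imaginary ones that vanish on $U$.
On a graph this gives
\begin{equation}
  \label{eq:real}
  n_R=n-1+n_Z,\qquad m_R=m+m_Z .
\end{equation}
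In case (M), the zero set of a non-trivial real eigenfunction has measure
zero \cite{Aro,HS}, and \eqref{eq:real} holds with $n_Z=m_Z=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $m=1$ and $r=n_Z=m_Z=0$, so $\delta=n-\nu$. Parts 1 and 2 follow
from Theorem~\ref{thm:cut} and Lemma~\ref{lem:second}.

By Lemma~\ref{lem:wronskian}, $Q$ is continuous in the $L^2$ norm of $A$.
It is therefore enough to prove part 3 on $\cA$. Let $J$ be a smooth
divergence-free one-form supported in a small ball in $U$, and let
$A=J/p^2$. By \eqref{eq:polar}, $\ell_A=0$, so $Q(A)=\|A\psi\|^2$. In
dimension at least two such $J$ form an infinite-dimensional space. Hence
$\ind_+Q=\infty$.

If $n>1$, then $\psi$ changes sign, and there is a small ball in $U$
whose boundary touches $Z$ at an interior point $z$ of $X$. By Hopf's
lemma, $d\psi(z)\ne0$, so $Z$ is a $C^1$ hypersurface near $z$. For every
$u\in Y$, the trace of $\im u$ on this hypersurface is zero. Thus
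$\Phi=\infty$, and $\ind_-Q=\infty$ by Theorem~\ref{thm:cut}.
\end{proof}

\subsection{Graphs at arbitrary flux}

Let $X$ be a graph. Every flux is realized by a potential $A_0$ that is
constant on each edge. For $z\in\partial Z$, let $\phi_z\in\{1,2\}$ be
the dimension of the real span of the outgoing derivatives
$D\psi_e(z)\in\C$, where $e$ runs over the directions at $z$.

\begin{corollary}
\label{cor:flux}
At any critical point of $\lambda_n(\boldsymbol\alpha)$ at which the
eigenvalue is simple,
\begin{align*}
  \text{Morse index}&=\sum_{z\in\partial Z}\phi_z+n_R-2(n-1),\\
  \text{nullity}&=\sum_{z\in\partial Z}(d_z-\phi_z)-e(Z)+m_R-1 .
\end{align*}
\end{corollary}

\begin{proof}
Suppose $\psi$ is not identically zero in the direction $e$ at $z\in Z$.
Then $D\psi_e(z)\neq0$ by uniqueness for ordinary differential equations.
So $\partial Z$ is finite, and $\omega$ tends to
$\omega_e=D\psi_e(z)/|D\psi_e(z)|$ along $e$. By Lemma~\ref{lem:form},
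$u\in Y$ if and only if $\im(\bar\omega_eu(z))=0$ for all such $z$ and
$e$. Hence $\Phi=\sum\phi_z$.

The fluxes are a surjective linear function of $A$, so the Hessian in
$\boldsymbol\alpha$ has the same indices as $Q$ on $\cA=\cF$. By
Theorem~\ref{thm:cut}, the Morse index is as stated and the positive
index is $2n-n_R-m_R-\nu+b$. The nullity is therefore
$\beta+\nu-b-2+m_R-\Phi$. To simplify this, cover $X$ by $U$ and a small
neighborhood of $Z$. They overlap in $\sum d_z$ intervals, and counting
Euler characteristics gives $1-\beta=(\nu-b)+e(Z)-\sum d_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
For real $\psi$ every $\phi_z$ equals $1$. Substitute \eqref{eq:real},
with $m=1$, into Corollary~\ref{cor:flux}. If the zeros are isolated,
then $n_Z=m_Z=0$ and $e(Z)=\phi$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:flux} is a metric counterpart of the index formula of
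\cite{ABG}. The genericity assumptions made there exclude zeros at
vertices with $\phi_z=1$, as well as the case $m_R>1$.
\end{remark}

\subsection{Multiple eigenvalues}

At a multiple eigenvalue the ordered eigenvalues need not be
differentiable, and we make no claim about them individually. The index
formulas persist for the smooth function $\lambda_\psi$.

\begin{corollary}
\label{cor:mult}
Let $\psi$ be any normalized real eigenfunction of $H^0$. Let its
eigenvalue have multiplicity $m$ and lowest position $n$.
\begin{enumerate}
\item In case (M), the admissible potentials have codimension $m-1$.
Parts 1 and 2 of Theorem~\ref{thm:main} hold with $\lambda_\psi$ in place
of $\lambda_n$ and each space of potentials replaced by its admissible
part.
\item In case (G), the Morse index of $\lambda_\psi$ on the admissible
potentials is $\phi+n_Z-(n-1)-r$. Here $r$ is the dimension of the space
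of Wronskians of $\psi$ with real eigenfunctions of the same eigenvalue.
\end{enumerate}
\end{corollary}

\begin{proof}
For real $f$ and $g$ we have $W(f+ig)=\psi\,dg-g\,d\psi$, which
identifies $r$. In case (M), a real eigenfunction $g\in\cE$ with zero
Wronskian equals $c\psi$ on $\Omega_1$, and hence everywhere by unique
continuation. So $r=m-1$, and \eqref{eq:real} gives $\delta=n-\nu$. In
case (G), $\Phi=\phi$ as in the proof of Corollary~\ref{cor:flux}. Now
apply Theorem~\ref{thm:cut} and Lemma~\ref{lem:second}.
\end{proof}

\section{Connection to nodal statistics on graphs}
\label{sec:stat}

We end by asking how the Morse index is distributed along the spectrum.
Let $q=0$ and $\chi_x=0$, and consider a graph with no loops, Dirichlet
leaves or vertices of degree two, whose edge lengths $l_e$ are rationally
independent. Call an eigenfunction \emph{generic} if its eigenvalue is
simple and it vanishes at no vertex. Generic eigenfunctions have density
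one, and their Morse index $\sigma=\phi-(n-1)$ has a limiting
distribution, symmetric about $\beta/2$ \cite{ABB1}. Alon, Band and
Berkolaiko conjectured that
$(\sigma-\beta/2)/\sqrt{\operatorname{Var}\sigma}$ converges to the
standard normal law along every sequence of graphs with $\beta\to\infty$
\cite[Conjecture 3.1]{ABB2}.

\begin{theorem}
\label{thm:stat}
There is a sequence of such graphs, with $\beta=3N-1$, for which
$(\sigma-\beta/2)/\sqrt N$ converges in distribution to the equal mixture
of the centered normal laws with variances $3/4$ and $(2+\tau)/4$. Here
$\tau$ is the probability that one of three independent copies of
$|\csc\kappa|$, with $\kappa$ uniform on the circle, exceeds the sum of
the other two.
\end{theorem}

All three copies lie in $[1,2)$ with positive probability, so $\tau<1$
and the mixture is not normal. By the convergence of types theorem, no
other normalization gives a normal limit, and the conjecture fails. We do
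not address its second assertion, that the variance is of order $\beta$.

\subsection{The distribution of the index}

We use the following description of the law of $\sigma$
\cite{BG,CdV2,ABB1}. Let $\Sigma$ be the set of points
$\kappa=(\kappa_e)$ of the torus for which the graph with lengths
$\kappa_e\in(0,2\pi]$ has eigenvalue $1$. On the regular part of this
hypersurface, with unit normal $\hat n$ and area element $dS$, let $\mu$
be the probability measure proportional to
$\sum_el_e|\hat n_e|\,dS$. For $\mu$-almost every $\kappa$ the
eigenfunction is generic, and the law of its index $\sigma(\kappa)$ under
$\mu$ is the law of $\sigma$.

Let $f_x$ be the vertex values of this eigenfunction, and suppose no
$\sin\kappa_e$ vanishes. On real continuous functions that solve
$-u''=u$ on each edge, the form $t$ is
\[
  M[u]=\sum_{e=xy}\left((u_x^2+u_y^2)\cot\kappa_e
       -2u_xu_y\csc\kappa_e\right),
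\]
and $f\in\ker M$. Lemma~\ref{lem:index}, applied to real functions and
the subspace of those vanishing at all vertices, gives
$n-1=\sum_e\lfloor\kappa_e/\pi\rfloor+\ind_-M$. The edge $e=xy$ carries
$\lfloor\kappa_e/\pi\rfloor$ zeros, and one more if
$f_xf_y\sin\kappa_e<0$. Hence
\begin{equation}
  \label{eq:sigma}
  \sigma=\#\{e=xy:f_xf_y\sin\kappa_e<0\}-\ind_-M .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:stat}}

The idea is to make each eigenfunction nearly vanish at one of two
vertices, with a different variance in the two cases.

\begin{proof}
Take two vertices $o_1,o_2$, called hubs, and $N$ further vertices
$w_j$. Join each $w_j$ to $o_1$ by one edge, with coordinate
$\kappa_{j0}$, and to $o_2$ by three edges, with coordinates
$\kappa_{j1},\kappa_{j2},\kappa_{j3}$. Attach $k\ge2$ pendant edges to
each hub. Then $\beta=3N-1$. Put
\[
  c_j=\sum_{i=0}^3\cot\kappa_{ji},\qquad
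  y_{j0}=f_{o_1}\csc\kappa_{j0},\qquad
  y_{ji}=f_{o_2}\csc\kappa_{ji}\quad(i=1,2,3).
\]
Let $a_j\in\{0,1,2,3\}$ be the number of the $y_{ji}$ whose sign is
opposite to that of $\sum_iy_{ji}$.

\textbf{Reduction to a sum.} The block of $M$ that omits the hubs is
diagonal, with entries $c_j$ at $w_j$ and $\cot\kappa_e$ at the leaves.
Its Morse index differs from that of $M$ by at most $2$. At a leaf, $f$
equals its value at the hub divided by $\cos\kappa_e$, so each pendant
edge contributes equally to the two terms of \eqref{eq:sigma}. Since
$f_{w_j}=\sum_iy_{ji}/c_j$, the vertex $w_j$ and its edges contribute
$a_j$ if $c_j>0$ and $(4-a_j)-1$ if $c_j<0$. Therefore
\begin{equation}
  \label{eq:sum}
  \Bigl|\sigma-\frac{3N}2-\sum_{j=1}^N\xi_j\Bigr|\le2,\qquad
  \xi_j=\Bigl(a_j-\frac32\Bigr)\sgn c_j .
\end{equation}

\textbf{Choice of the lengths.} Eliminating all vertices except the hubs
from $Mf=0$ leaves
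\begin{equation}
  \label{eq:hubs}
  (M_{11}-T_1)f_{o_1}+M_{12}f_{o_2}=0,\qquad
  M_{12}f_{o_1}+(M_{22}-T_2)f_{o_2}=0 .
\end{equation}
Here $T_i$ is the sum of $\tan\kappa_e$ over the pendant edges at $o_i$.
The other coefficients depend only on the $\kappa_{ji}$, and
$M_{12}=-\sum_jc_j^{-1}\csc\kappa_{j0}\sum_{i\ge1}\csc\kappa_{ji}$ is
non-zero almost everywhere.

Fix a pendant edge $e_i$ at $o_i$. The measure $|\hat n_{e_i}|\,dS$ is
the lift of Lebesgue measure under the projection that forgets
$\kappa_{e_i}$. This projection is two-to-one almost everywhere, because
solvability of \eqref{eq:hubs} determines $\tan\kappa_{e_i}$. Let
$l_{e_1},l_{e_2}\to\infty$ with ratio tending to $1$, keeping the other
lengths fixed and all lengths rationally independent. Then
$\mu\to\frac12(\mu_1+\mu_2)$ in total variation, where under $\mu_i$ all
coordinates except $\kappa_{e_i}$ are independent and uniform.

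\textbf{Many pendant edges.} Fix $N$ and let $k\to\infty$. Under $\mu_1$,
$T_2$ is a sum of $k$ independent standard Cauchy variables. We may thus
write $T_2=k\zeta$, with $\zeta$ standard Cauchy and independent of the
$\kappa_{ji}$. Then
\[
  f_{o_2}/f_{o_1}=M_{12}/(k\zeta-M_{22})\to0 .
\]
The eventual sign of this ratio is $\sgn(M_{12}\zeta)$, a fair coin
independent of the $\kappa_{ji}$. Under $\mu_2$ the same holds for
$f_{o_1}/f_{o_2}$. Condition on the coin, and normalize $f$ to be $1$ at
the dominant hub.

In the limit, the sign of $\sum_iy_{ji}$ is that of $y_{j0}$ under
$\mu_1$, and that of $y_{j1}+y_{j2}+y_{j3}$ under $\mu_2$. So $\xi_j$
depends only on $\kappa_{j0},\ldots,\kappa_{j3}$, and the $\xi_j$ become
independent and identically distributed. Negating these four angles
preserves $a_j$ and negates $c_j$. Hence $\xi_j$ has mean zero and
variance $\frac14+2\,\mathbb P(a_j\in\{0,3\})$.

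The signs of the four $y_{ji}$ are independent fair coins, independent of
the $|\csc\kappa_{ji}|$. The event $a_j=0$ means that all four signs
agree, and has probability $1/8$. Under $\mu_1$, the event $a_j=3$ means
that the other three signs are opposite to that of $y_{j0}$, and also has
probability $1/8$. Under $\mu_2$, it means that one of
$|y_{j1}|,|y_{j2}|,|y_{j3}|$ exceeds the sum of the other two and that
the remaining three signs are opposite to the sign of this term. This has
probability $\tau/8$. The two variances are therefore $3/4$ and
$(2+\tau)/4$, whichever way the coin falls.

\textbf{Conclusion.} For each $N$, choose $k$ and then the lengths so
that the law of $\sum_j\xi_j$ is within $1/N$ of its limit in total
variation. The theorem follows from \eqref{eq:sum} and the central limit
theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB1} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Nodal statistics
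on quantum graphs}, Comm. Math. Phys. \textbf{362} (2018), 909--948.

\bibitem{ABB2} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Universality of
nodal count distribution in large metric graphs}, Exp. Math.;
arXiv:2106.06096.

\bibitem{ABG} L.~Alon, G.~Berkolaiko and M.~Goresky, \emph{Smooth
critical points of eigenvalues on the torus of magnetic perturbations of
graphs}, arXiv:2505.17215.

\bibitem{AG} L.~Alon and M.~Goresky, \emph{Morse theory for discrete
magnetic operators and nodal count distribution for graphs}, J. Spectr.
Theory \textbf{13} (2023); arXiv:2212.00830.

\bibitem{Aro} N.~Aronszajn, \emph{A unique continuation theorem for
solutions of elliptic partial differential equations or inequalities of
second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{BBRS} R.~Band, G.~Berkolaiko, H.~Raz and U.~Smilansky, \emph{The
number of nodal domains on quantum graphs as a stability index of graph
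partitions}, Comm. Math. Phys. \textbf{311} (2012), 815--838.

\bibitem{BBW} R.~Band, G.~Berkolaiko and T.~Weyand, \emph{Anomalous nodal
count and singularities in the dispersion relation of honeycomb graphs},
J. Math. Phys. \textbf{56} (2015); arXiv:1503.07245.

\bibitem{BPS} R.~Band, M.~Prokhorova and G.~Sofer, \emph{Spectral flow
and Robin domains on metric graphs}, arXiv:2505.02039.

\bibitem{BG} F.~Barra and P.~Gaspard, \emph{On the level spacing
distribution in quantum graphs}, J. Stat. Phys. \textbf{101} (2000),
283--319.

\bibitem{Ber} G.~Berkolaiko, \emph{Nodal count of graph eigenfunctions
via magnetic perturbation}, Anal. PDE \textbf{6} (2013), 1213--1233.

\bibitem{BBG} G.~Berkolaiko, J.~C.~Bronski and M.~Goresky, \emph{Cycle
intersection form and oscillation of graph eigenfunctions},
arXiv:2507.22200.

\bibitem{BCHS} G.~Berkolaiko, G.~Cox, B.~Helffer and M.~Persson
Sundqvist, \emph{Computing nodal deficiency with a refined
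Dirichlet-to-Neumann map}, J. Geom. Anal. \textbf{32} (2022);
arXiv:2201.06667.

\bibitem{BCM} G.~Berkolaiko, G.~Cox and J.~L.~Marzuola, \emph{Nodal
deficiency, spectral flow, and the Dirichlet-to-Neumann map}, Lett. Math.
Phys. \textbf{109} (2019); arXiv:1805.03145.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to Quantum
Graphs}, Amer. Math. Soc., 2013.

\bibitem{BK2} G.~Berkolaiko and P.~Kuchment, \emph{Spectral shift via
``lateral'' perturbation}, J. Spectr. Theory \textbf{12} (2022);
arXiv:2011.11142.

\bibitem{BKS} G.~Berkolaiko, P.~Kuchment and U.~Smilansky, \emph{Critical
partitions and nodal deficiency of billiard eigenfunctions}, Geom. Funct.
Anal. \textbf{22} (2012); arXiv:1107.3489.

\bibitem{BW} G.~Berkolaiko and T.~Weyand, \emph{Stability of eigenvalues
of quantum graphs with respect to magnetic perturbation and the nodal
count of the eigenfunctions}, Philos. Trans. R. Soc. A \textbf{372}
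(2014); arXiv:1212.4475.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Magnetic interpretation of
the nodal defect on graphs}, Anal. PDE \textbf{6} (2013), 1235--1242;
arXiv:1201.1110.

\bibitem{CdV2} Y.~Colin de Verdi\`ere, \emph{Semi-classical measures on
quantum graphs and the Gau\ss{} map of the determinant manifold}, Ann.
Henri Poincar\'e \textbf{16} (2015), 347--364.

\bibitem{CJM} G.~Cox, C.~K.~R.~T.~Jones and J.~L.~Marzuola,
\emph{Manifold decompositions and indices of Schr\"odinger operators},
Indiana Univ. Math. J. \textbf{66} (2017); arXiv:1506.07431.

\bibitem{HS} R.~Hardt and L.~Simon, \emph{Nodal sets for solutions of
elliptic equations}, J. Differential Geom. \textbf{30} (1989), 505--522.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem{Mad} J.~H.~Maddocks, \emph{Restricted quadratic forms and their
application to bifurcation and stability in constrained variational
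principles}, SIAM J. Math. Anal. \textbf{16} (1985), 47--68.

\end{thebibliography}

\end{document}
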